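\documentclass[preprint,11pt,a4paper]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Tmax}{T_{\max}}

\begin{document}

\begin{frontmatter}

\title{Short Proofs of Boundedness and Blow-up in a Quasilinear
Chemotaxis--May--Nowak System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bai, Li and Liu \cite{BLL} recently showed that solutions of a
three-dimensional quasilinear chemotaxis--May--Nowak system are bounded if
the diffusion exponent satisfies $m>4/3$, and that its
parabolic--elliptic--parabolic version admits blow-up up to and including
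$m=2-2/n$ in dimensions $n\ge3$. We derive all four of their main theorems
from two short arguments. One truncation estimate gives boundedness for both
versions of the system, and one moment inequality gives blow-up for all
$n\ge3$ and $0<m\le2-2/n$.
\end{abstract}

\end{frontmatter}

\section{Introduction and main results}

In the May--Nowak model \cite{NM}, healthy cells $u$ turn into infected
cells $v$ on contact with virus particles $w$. A spatial version, in which
infected cells attract healthy ones, goes back to Stancevic et al.\
\cite{SAMH}. Its quasilinear form, introduced by Wang and Wang \cite{WW}, is
\begin{equation}\label{sys}
\left\{
\begin{aligned}
 u_t&=\nabla\!\cdot\!\bigl((1+u)^{m-1}\nabla u\bigr)
      -\chi\nabla\!\cdot(u\nabla v)-u-uw+\varphi,
      &&x\in\Om,\ t>0,\\
 \tau v_t&=\Delta v-v+uw, &&x\in\Om,\ t>0,\\
 w_t&=\Delta w-w+v, &&x\in\Om,\ t>0,\\
 \partial_\nu u&=\partial_\nu v=\partial_\nu w=0,
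      &&x\in\partial\Om,\ t>0,\\
 (u,\tau v,w)&=(u_0,\tau v_0,w_0), &&x\in\Om,\ t=0.
\end{aligned}
\right.
\end{equation}
The domain $\Om\subset\R^n$ is smooth and bounded, $\chi$ and $m$ are
positive, and $\tau\in\{0,1\}$.

For $\tau=0$ and $n\in\{2,3\}$, blow-up was found by Tao and Winkler
\cite{TW} for $m=1$ and by Wang and Wang \cite{WW} for $m<1$. For $\tau=0$
and $n=3$, boundedness was obtained for $m>17/6$ in \cite{WW} and for
$m>5/3$ in \cite{BLLL}. Bai, Li and Liu \cite{BLL} then located the
threshold at $m=4/3$, proved boundedness above it for $\tau=1$ as well, and
extended blow-up to $n\ge4$. The purpose of this note is to simplify the
proofs of their results.

The hypotheses are those of \cite{BLL} and remain in force throughout. For
some $\alpha\in(0,1)$ and $\varphi_*>0$,
\begin{equation}\label{source}
 \varphi\in C^\alpha(\overline\Om\times[0,\infty)),\qquad
 0\le\varphi\le\varphi_*,
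\end{equation}
and
\begin{equation}\label{data}
\begin{gathered}
 0\le u_0,\ \tau v_0,\ w_0\in W^{2,\infty}(\Om),\qquad
 u_0\not\equiv0,\quad w_0\not\equiv0,\\
 \partial_\nu u_0=\partial_\nu(\tau v_0)=\partial_\nu w_0=0
 \quad\text{on }\partial\Om.
\end{gathered}
\end{equation}
We write $\Tmax$ for the maximal existence time of the classical solution
and $\|\cdot\|_p$ for the norm of $L^p(\Om)$.

\begin{theorem}\label{thm:bounded}
Let $n=3$, $\tau\in\{0,1\}$ and $m>4/3$. For all data as in
\eqref{source} and \eqref{data}, we have $\Tmax=\infty$ and
\[
 \sup_{t>0}\bigl(\|u(t)\|_\infty+\|v(t)\|_{W^{1,\infty}(\Om)}
 +\|w(t)\|_\infty\bigr)<\infty.
\]
\end{theorem}

\begin{theorem}\label{thm:blowup}
Let $n\ge3$, $\tau=0$, $\Om=B_R(0)$ and $0<m\le2-2/n$, and let $\varphi$ be
radial in space. Given $\mu>0$, there is $W^*>0$ with the following
property. Let $w_0\equiv W$, where $W>0$ is arbitrary if $m<2-2/n$ and
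$W>W^*$ if $m=2-2/n$. Then there is a nonnegative radial
$u_0\in C_c^\infty(\Om)$ with $\int_\Om u_0=\mu$ for which
\[
 \Tmax\le1,\qquad \limsup_{t\nearrow\Tmax}\|u(t)\|_\infty=\infty.
\]
\end{theorem}

Theorem~\ref{thm:bounded} is \cite[Theorems 1.1 and 1.4]{BLL}. There the two
values of $\tau$ are treated separately, each by means of maximal Sobolev
regularity, $L^p$ energy estimates and a concluding Moser iteration. We need
none of these. After bounding $w$, we compare $U=\sup u$ directly with
$H=\sup|\nabla v|$ through the inequalities
\[
 H\le C_p\bigl(1+U^{1-1/p}\bigr)\quad(p>3),\qquad U^{m-2/3}\le C(1+H),
\]
which together bound $U$ when $m>4/3$.

Theorem~\ref{thm:blowup} contains \cite[Theorems 1.2 and 1.3]{BLL}. The
original proof consists of three constructions: a shrinking subsolution for
$n=3$, and two different moments for $n\ge4$, according as $m\le1$ or $m>1$.
We replace them by a single bounded moment, whose derivative has to be
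evaluated at only one time.

\begin{remark}
Several ideas below are borrowed. The representation \eqref{w-rep}, its use
in bounding $w$ for $\tau=1$, and the radial inequalities of
Lemma~\ref{lem:radial} come from \cite[Sections 5 and 6]{BLL}. The weighted
bound for $\int_\Om uw$ goes back to \cite{BLLL}. The truncation method is
that of De Giorgi and Stampacchia \cite{St}; see \cite{PV,DFZ} for its use
in chemotaxis. The mass function is due to J\"ager and Luckhaus \cite{JL}.
Nonlinear moments of it, and the pointwise treatment of diffusion in
Lemma~\ref{lem:moment}, are taken from the work of Cie\'slak and
Lauren\c{c}ot \cite{CL} on the Smoluchowski--Poisson system. Apart from
textbook facts, however, only local solvability and the heat semigroup
estimates (Lemmas~\ref{lem:local} and~\ref{lem:heat}) are used without proof.
\end{remark}

Section~\ref{sec:prelim} contains the facts shared by both arguments.
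Theorem~\ref{thm:bounded} is proved in Section~\ref{sec:bounded} and
Theorem~\ref{thm:blowup} in Section~\ref{sec:blowup}.

\section{Preliminaries}\label{sec:prelim}

We start from the same standard local theory as \cite{BLL}; see
\cite[Lemma~1.1]{WW} and its proof.

\begin{lemma}\label{lem:local}
Problem \eqref{sys} has a unique maximal classical solution. Its components
are nonnegative, $v\in C^{2,0}(\overline\Om\times(0,\Tmax))$, and
\[
 u,\ \tau v,\ w\in C^0(\overline\Om\times[0,\Tmax))\cap
 C^{2,1}(\overline\Om\times(0,\Tmax)).
\]
If $\Tmax<\infty$, then $\|u(t)\|_\infty+\|w(t)\|_\infty$ is unbounded as
$t\nearrow\Tmax$.
\end{lemma}

By uniqueness, the solution in a ball is radial if the initial data and
$\varphi$ are.

Let $A=1-\Delta$ with Neumann boundary conditions. The semigroup
$e^{-\sigma A}$ preserves order, maps $1$ to $e^{-\sigma}$, and satisfies
\begin{equation}\label{resolvent}
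 A^{-1}e^{-\sigma A}=\int_\sigma^\infty e^{-\rho A}\dd\rho
 \qquad(\sigma\ge0).
\end{equation}

\begin{lemma}\label{lem:heat}
For $1\le p\le r\le\infty$ and $j\in\{0,1\}$ there is $C=C(p,r,\Om)$ with
\[
 \|\nabla^je^{-\sigma A}f\|_r
 \le C\sigma^{-\frac j2-\frac n2(\frac1p-\frac1r)}e^{-\sigma/2}\|f\|_p
 \qquad(\sigma>0,\ f\in L^p(\Om)).
\]
\end{lemma}

This follows from \cite[Lemma~1.3 (i), (ii)]{Wi} on splitting off the mean
of $f$, because $(1+\sigma^{-\theta})e^{-\sigma}\le
C_\theta\sigma^{-\theta}e^{-\sigma/2}$ for $\theta\ge0$.

From now on we use the notation
\[
 M:=\max\{\|u_0\|_1,\ |\Om|\varphi_*\},\qquad
 q(t):=\int_\Om u(x,t)w(x,t)\dd x.
\]

\begin{lemma}\label{lem:mass}
For $0\le t<\Tmax$,
\[
 \|u(t)\|_1\le M,\qquad \int_0^te^{-\sigma/2}q(t-\sigma)\dd\sigma\le3M.
\]
\end{lemma}

\begin{proof}
The mass $Z=\int_\Om u$ satisfies $Z'+Z+q\le M$ and $Z(0)\le M$, so
$Z\le M$. Moreover, $(e^{t/2}Z)'+e^{t/2}q\le Me^{t/2}$, and integration gives
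the second bound.
\end{proof}

Finally, we eliminate $v$ from Duhamel's formula
$w(t)=e^{-tA}w_0+\int_0^te^{-\sigma A}v(t-\sigma)\dd\sigma$. If $\tau=0$, we
insert $v=A^{-1}(uw)$. If $\tau=1$, we insert Duhamel's formula for $v$ and
exchange the integrals. The result is
\begin{equation}\label{w-rep}
\begin{gathered}
 w(t)=e^{-tA}(w_0+t\tau v_0)
 +\int_0^tK_\tau(\sigma)\,(uw)(t-\sigma)\dd\sigma,\\
 K_0(\sigma)=A^{-1}e^{-\sigma A},\qquad K_1(\sigma)=\sigma e^{-\sigma A}.
\end{gathered}
\end{equation}

\section{Both systems for \texorpdfstring{$n=3$}{n=3}: Global boundedness}
\label{sec:bounded}

In this section $n=3$ and $\tau\in\{0,1\}$. We fix $T\in(0,\Tmax)$ and put
\[
 U:=\max_{0\le t\le T}\|u(t)\|_\infty,\qquad
 H:=\sup_{0<t\le T}\|v(t)\|_{W^{1,\infty}(\Om)},\qquad
 N:=\max_{0\le t\le T}\|w(t)\|_\infty.
\]
Constants may depend on the data of the problem, but never on $T$. We begin
with $w$ and $v$.

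\begin{lemma}\label{lem:signal}
We have $N\le C$, and $H\le C_p(1+U^{1-1/p})$ for each $p\in(3,\infty)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:heat} and \eqref{resolvent}, both kernels in \eqref{w-rep}
satisfy
\[
 \|K_\tau(\sigma)f\|_\infty\le C\sigma^{-1/2}e^{-\sigma/2}\|f\|_1.
\]
Let $\delta>0$. We use $q\le MN$ for $\sigma<\delta$ and
Lemma~\ref{lem:mass} for $\sigma\ge\delta$ to find, for $t\le T$,
\[
 \|w(t)\|_\infty
 \le C+C\int_0^t\sigma^{-1/2}e^{-\sigma/2}q(t-\sigma)\dd\sigma
 \le C+2CM\delta^{1/2}N+3CM\delta^{-1/2}.
\]
Choosing $\delta$ with $2CM\delta^{1/2}=1/2$ and maximizing over $t$ bounds
$N$.

Consequently $\|uw\|_p\le NM^{1/p}U^{1-1/p}\le C_pU^{1-1/p}$ on $[0,T]$. By
\eqref{resolvent},
\[
 v(t)=\begin{cases}
 \displaystyle\int_0^\infty e^{-\sigma A}(uw)(t)\dd\sigma,&\tau=0,\\[3mm]
 \displaystyle\int_0^te^{-\sigma A}(uw)(t-\sigma)\dd\sigma
 +\int_t^\infty e^{-\sigma A}Av_0\dd\sigma,&\tau=1,
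 \end{cases}
\]
where $Av_0\in L^\infty(\Om)$. Since $\frac12+\frac3{2p}<1$,
Lemma~\ref{lem:heat} shows that the norm of
$e^{-\sigma A}\colon L^p\to W^{1,\infty}$ is integrable over
$\sigma\in(0,\infty)$. The bound for $H$ follows.
\end{proof}

The estimate in the opposite direction uses only the equation for $u$.

\begin{proposition}\label{prop:density}
If $m\ge1$, then $U^{m-2/3}\le C(1+H)$.
\end{proposition}

\begin{proof}
Let $S$ be a constant for the Sobolev inequality
$\|f\|_6^2\le S(\|\nabla f\|_2^2+\|f\|_2^2)$, and set $\ell=U/3$. We may
assume that
\[
 \ell\ge\max\{\|u_0\|_\infty,\ \varphi_*,\ (2S)^{3/2}M\},
\]
since otherwise $U\le C$. For $k\in[\ell,2\ell]$ define
\[
 a(k):=\sup_{0\le t\le T}\bigl|\{x\in\Om:\ u(x,t)>k\}\bigr|.
\]
As $u$ is continuous and $2\ell<U$, we have
$0<a(2\ell)\le a(k)\le M/\ell$. In particular $Sa(k)^{2/3}\le1/2$. For
$f=(u-k)_+$, H\"older's inequality gives $\|f\|_2^2\le a(k)^{2/3}\|f\|_6^2$,
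and hence
\begin{equation}\label{poincare}
 \|f\|_2^2\le2Sa(k)^{2/3}\|\nabla f\|_2^2\qquad\text{on }[0,T].
\end{equation}

Since $f(0)=0$, the function $\|f(t)\|_2^2$ attains its maximum over $[0,T]$
at some $t_k>0$, and its derivative there is nonnegative. On $\{u>k\}$ we
have $(1+u)^{m-1}\ge\ell^{m-1}$, $u\le3\ell$ and $\varphi-u-uw\le0$.
Testing the equation for $u$ with $f$ at time $t_k$ therefore gives
\[
 0\le\int_\Om fu_t
 \le-\ell^{m-1}\|\nabla f\|_2^2+3\chi\ell H\,a(k)^{1/2}\|\nabla f\|_2 ,
\]
so that $\|\nabla f(t_k)\|_2\le3\chi\ell^{2-m}Ha(k)^{1/2}$. By Chebyshev's
inequality, the choice of $t_k$, and \eqref{poincare},
\begin{equation}\label{levels}
 (h-k)^2a(h)\le\|f(t_k)\|_2^2\le L\,a(k)^{5/3}
 \qquad(\ell\le k<h\le2\ell),
\end{equation}
where $L:=18S\chi^2\ell^{4-2m}H^2$.

Instead of iterating \eqref{levels}, consider
\[
 \lambda:=\sup_{\ell\le k<2\ell}\frac{(2\ell-k)^3}{a(k)},
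 \qquad\text{which satisfies}\qquad
 \frac{\ell^4}{M}\le\lambda\le\frac{\ell^3}{a(2\ell)}<\infty.
\]
Given $k\in[\ell,2\ell)$, put $d=2\ell-k$ and $h=k+d/2$. Then
$a(h)\ge(d/2)^3/\lambda$, and \eqref{levels} yields
$(d^3/a(k))^{5/3}\le32L\lambda$. Taking the supremum over $k$, we get
$\lambda^{2/3}\le32L$. Thus $\ell^{8/3}\le C\ell^{4-2m}H^2$, that is,
$\ell^{m-2/3}\le CH$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Because $m-2/3>2/3$, we can fix $p>3$ with $1-1/p<m-2/3$.
Lemma~\ref{lem:signal} and Proposition~\ref{prop:density} give
\[
 U^{m-2/3}\le C\bigl(1+U^{1-1/p}\bigr).
\]
So $U$ is bounded independently of $T$, and by Lemma~\ref{lem:signal} the
same is true of $H$ and $N$. Lemma~\ref{lem:local} now shows that
$\Tmax=\infty$.
\end{proof}

\section{The parabolic--elliptic--parabolic system for
\texorpdfstring{$n\ge3$}{n >= 3}: Finite-time blow-up}\label{sec:blowup}

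We now work in the setting of Theorem~\ref{thm:blowup}, with $u_0$ radial
and $w_0\equiv W>0$. For $0<s\le|\Om|$, let $D_s$ be the ball of volume $s$
centered at the origin, and set
\[
 z(s,t):=\int_{D_s}u,\qquad Q(s,t):=\int_{D_s}uw,\qquad
 V(s,t):=\int_{D_s}v.
\]
Then $z(0,t)=0$, and $z_s\ge0$ is the value of $u$ on $\partial D_s$. The
radial derivative is $\partial_r=|\partial D_s|\,\partial_s$, and
$|\partial D_s|^2=\kappa s^{2-2/n}$ with $\kappa=n^2|B_1(0)|^{2/n}$. Since
$\int_{D_s}\Delta v=V-Q$ and $\varphi\ge0$, integrating the equation for $u$
over $D_s$ gives
\begin{equation}\label{z-ineq}
 z_t\ge\kappa s^{2-2/n}\,\partial_sP(z_s)+\chi z_s(Q-V)-z-Q,
 \qquad P(\xi):=\int_0^\xi(1+\zeta)^{m-1}\dd\zeta.
\end{equation}

We first compare $Q$ and $V$ with the total infection rate $q(t)$.

\begin{lemma}\label{lem:radial}
There is $C_1=C_1(n,R)$ such that, for $0<s\le|\Om|$ and $0<t<\Tmax$,
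\[
 q\ge We^{-t}z,\qquad V\le C_1s^{1/n}q,\qquad Q\ge\frac{zq}{e^RM}.
\]
\end{lemma}

\begin{proof}
The first inequality holds because $w\ge We^{-t}$ by \eqref{w-rep}. For the
second, H\"older's inequality, \eqref{resolvent} and Lemma~\ref{lem:heat}
give
\[
 V\le s^{1/n}\|A^{-1}(uw)\|_{n/(n-1)}
 \le Cs^{1/n}q\int_0^\infty\sigma^{-1/2}e^{-\sigma/2}\dd\sigma.
\]

For the third, fix $t$ and apply $A$ to \eqref{w-rep}:
\[
 (1-\Delta)w=We^{-t}+\int_0^te^{-\sigma A}(uw)(t-\sigma)\dd\sigma\ge0.
\]
Let $x,y\in\Om$ with $|x|<|y|$. The function $\psi(\xi)=w(y)e^{\xi_1-|y|}$
solves $(1-\Delta)\psi=0$, and $\psi\le w$ on the sphere $|\xi|=|y|$ because
$w$ is radial. By the maximum principle, $\psi\le w$ inside this sphere.
Taking $\xi=(|x|,0,\dots,0)$, we find $w(y)\le e^Rw(x)$. Now multiply by
$u(x)u(y)$ and integrate over $x\in D_s$ and $y\in\Om\setminus D_s$. This
gives $z(q-Q)\le e^RQ(M-z)$, and therefore $zq\le e^RMQ$.
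\end{proof}

For $0<s_0<\min\{1,|\Om|\}$ we use the moment
\[
 J(t):=\int_0^{s_0}\bigl(1-e^{-z(s,t)}\bigr)\dd s.
\]
It belongs to $C^0([0,\Tmax))\cap C^1((0,\Tmax))$, and since $z$ is
nondecreasing in $s$,
\begin{equation}\label{J-upper}
 J(t)\le s_0\min\{1,z(s_0,t)\}.
\end{equation}
Put
\[
 G(\xi):=\int_0^\xi\zeta e^{-\zeta}\dd\zeta,\qquad
 \beta:=(m-1)_+,\qquad \gamma:=1-\frac2n-\beta.
\]
Then $\beta,\gamma\in[0,1)$, and $\gamma=0$ only if $m=2-2/n$.

\begin{lemma}\label{lem:moment}
For $0<t<\Tmax$,
\[
 J'(t)\ge\Bigl[\frac{\chi}{e^RM}\,G\bigl(z(s_0,t)\bigr)
 -(\chi C_1+1)s_0^{1/n}\Bigr]q(t)-(6\kappa+1)s_0^\gamma.
\]
\end{lemma}

\begin{proof}
We insert \eqref{z-ineq} into $J'=\int_0^{s_0}e^{-z}z_t\dd s$ and use
\begin{equation}\label{exact}
 \int_0^{s_0}e^{-z}z_s\dd s\le1,\qquad
 \int_0^{s_0}ze^{-z}z_s\dd s=G\bigl(z(s_0,t)\bigr).
\end{equation}
Integrate the diffusion term by parts. The boundary term vanishes at $0$ and
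is nonnegative at $s_0$, so
\[
 \int_0^{s_0}e^{-z}s^{2-2/n}\partial_sP(z_s)\dd s
 \ge\int_0^{s_0}e^{-z}s^{1-2/n}P(z_s)\,(sz_s-2)\dd s.
\]
The last integrand can be negative only where $sz_s<2$. At such points
$1+z_s\le3/s$, whence
\[
 s^{1-2/n}P(z_s)\le s^{1-2/n}(1+z_s)^\beta z_s\le3s_0^\gamma z_s.
\]
The integrand is thus at least $-6s_0^\gamma e^{-z}z_s$ everywhere. By
\eqref{exact}, diffusion contributes at least $-6\kappa s_0^\gamma$ to $J'$.

For the remaining terms, Lemma~\ref{lem:radial} and \eqref{exact} give
\[
 \chi\int_0^{s_0}e^{-z}z_s(Q-V)\dd s
 \ge\Bigl[\frac{\chi}{e^RM}\,G\bigl(z(s_0,t)\bigr)-\chi C_1s_0^{1/n}\Bigr]q,
\]
while $ze^{-z}\le1$ and $Q\le q$ give
\[
 \int_0^{s_0}e^{-z}(z+Q)\dd s\le s_0+s_0q\le s_0^\gamma+s_0^{1/n}q.
\]
The three estimates together prove the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blowup}]
For data of mass $\mu$ we have $M=\max\{\mu,|\Om|\varphi_*\}$. Hence the
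numbers
\[
 \eta:=\frac{1-e^{-\mu}}4,\qquad c:=\frac{\chi G(\eta)}{2e^RM},\qquad
 W^*:=\frac{e(6\kappa+2)}{c\eta}
\]
depend neither on $W$ nor on the shape of $u_0$. By assumption, either
$\gamma>0$ or $W>W^*$. In both cases we can fix $s_0\in(0,\min\{1,|\Om|\})$
so small that
\begin{equation}\label{s0}
 (\chi C_1+1)s_0^{1/n}\le c,\qquad
 (6\kappa+2)s_0^\gamma<\frac{c\eta W}{e}.
\end{equation}
Let $u_0\in C_c^\infty(D_{s_0/2})$ be any nonnegative radial function of mass
$\mu$. Then $z(s,0)=\mu$ for $s\ge s_0/2$, so $J(0)\ge2\eta s_0$.

Assume that $\Tmax>1$. The function $J(t)-(\eta+t)s_0$ is positive at $t=0$
and, by \eqref{J-upper}, negative at $t=1$. At its first zero $t_0\in(0,1)$
we have
\[
 J'(t_0)\le s_0,\qquad z(s_0,t_0)\ge J(t_0)/s_0\ge\eta.
\]
Lemma~\ref{lem:radial} then gives $q(t_0)\ge\eta W/e$, and
Lemma~\ref{lem:moment} with \eqref{s0} gives
\[
 J'(t_0)\ge\frac{c\eta W}{e}-(6\kappa+1)s_0^\gamma>s_0^\gamma\ge s_0.
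\]
This contradiction shows that $\Tmax\le1$.

It remains to see that $u$ itself is unbounded. By \eqref{resolvent},
$K_0(\sigma)$ has norm at most $1$ on $L^\infty(\Om)$, so \eqref{w-rep}
implies
\[
 \|w(t)\|_\infty\le W+\int_0^t\|u(\sigma)\|_\infty\|w(\sigma)\|_\infty
 \dd\sigma.
\]
A bound for $u$ on $(0,\Tmax)$ would thus bound $w$ by Gr\"onwall's lemma,
which Lemma~\ref{lem:local} excludes.
\end{proof}

\end{document}
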